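\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Frac}{\operatorname{Frac}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\O}{{\mathcal O}}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Patching over Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Harbater and Hartmann on patching vector spaces over the function field of a smooth curve over a complete discrete valuation ring. Rational functions are split into partial fractions before anything is completed, and a single approximation argument then supplies both the common bases and the common denominators that patching requires. No lifting of divisors and no Weierstrass preparation is needed. The same argument treats patches given by complete local rings.
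\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note simplifies the proof of the main theorem of {\it patching over fields}, due to Harbater and Hartmann (\cite{HH}, Theorem~4.12). Given a smooth projective curve $\hat X$ over a complete discrete valuation ring, they attach a field $F_U$ to every subset $U$ of the closed fibre. Their theorem says that a finite dimensional vector space over $F_{U_1\cup U_2}$ amounts to a pair of such spaces over $F_{U_1}$ and $F_{U_2}$, identified over $F_{U_1\cap U_2}$. We prove this in full generality, without using any result of \cite{HH}.

The original proof has two halves. The first is a factorization theorem for matrices, in the tradition of Cartan's Lemma. It rests on an additive decomposition on the closed fibre, which is carried to $\hat X$ by lifting divisors, comparing Riemann--Roch spaces on the two fibres, and proving a finiteness statement by strong approximation (\cite{HH}, Propositions~4.1, 4.4 and~4.5). The second half computes $F_{U_1}\cap F_{U_2}$. It uses a lemma that lifts intersections from the closed fibre, together with a Weierstrass Preparation Theorem that is itself deduced from the first half (\cite{HH}, Lemma~3.3, Proposition~4.7 and Theorem~4.9). The later treatments known to us, such as \cite{lux}, \cite{krashen} and \cite{refine}, outline or build on these results. Mehmeti \cite{mehmeti} developed a parallel theory for Berkovich curves, with different patches, using the foundations of analytic geometry.

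Our proof departs from \cite{HH} in two ways. First, we decompose rational functions on $\hat X$ itself, by sorting their poles according to where they meet the closed fibre. The required intersections are then obvious before completion, and the decomposition shows at once that they survive completion. So nothing has to be lifted from the closed fibre. The one additional input is Serre's vanishing theorem for projective schemes. Second, we replace matrix factorization by the statement that two spanning {\it submodules} of a vector space share a basis. Applied to the two given vector spaces, this solves the patching problem. Applied to two ideals of denominators, it computes $F_{U_1}\cap F_{U_2}$, and Weierstrass preparation drops out of the argument.

The individual techniques are classical. The approximation in Proposition~\ref{basis}(a) is modelled on Kiehl's gluing argument (see \cite{BGR}, Section~9.4.3, and \cite{KL}, Section~2.7), and its hypothesis is essentially that of \cite{HH}, Lemma~3.1 and Proposition~3.2. Ideals of denominators are the usual means of writing a meromorphic function as a quotient of analytic ones (e.g.\ \cite{mehmeti}, Section~1). Deriving an additive decomposition from the vanishing of $H^1$ is the standard solution of the Cousin problem; this is done on the closed fibre in \cite{HH} and on the analytic curve in \cite{mehmeti}. What we offer is a way of combining these ideas that makes the intermediate results listed above unnecessary.

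Section~\ref{setup} recalls the categorical language, and Section~\ref{prelim} contains two statements about complete valuation rings. The main result, Theorem~\ref{main}, is proved in Section~\ref{global}. In Section~\ref{local}, which is not needed for that proof, we obtain the companion result for complete local rings (\cite{HH}, Theorem~5.9).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The setup}\label{setup}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $F\subseteq F_1,F_2\subseteq F_0$ be fields, and let $\Vect$ denote the category of finite dimensional vector spaces over a given field. A {\bf patching problem} is a triple $(V_1,V_2;\phi)$, with $V_i$ in $\Vect(F_i)$ and with $\phi:V_1\otimes_{F_1}F_0\to V_2\otimes_{F_2}F_0$ an $F_0$-isomorphism. Morphisms are pairs of linear maps compatible with the isomorphisms $\phi$. The resulting category is the target of the base change functor
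$$\beta:\Vect(F)\to\Vect(F_1)\times_{\Vect(F_0)}\Vect(F_2).$$
Using $\phi$, we view both $V_1$ and $V_2$ as subsets of $V_0:=V_2\otimes_{F_2}F_0$.

The following criterion is a form of \cite{CAPS}, Proposition~2.1.

\begin{lemma}\label{criterion}
Suppose that $F_1\cap F_2=F$, and that in every patching problem, $V_1\cap V_2$ contains an $F_0$-basis of $V_0$. Then $\beta$ is an equivalence of categories, with inverse given on objects by $V_1\cap V_2$.
\end{lemma}

\begin{proof}
A morphism $\beta(F^n)\to\beta(F^m)$ is a matrix over $F_1$ and a matrix over $F_2$ that agree over $F_0$; that is, a matrix over $F$. So $\beta$ is fully faithful. An $F_0$-basis of $V_0$ that lies in $V_1\cap V_2$ is a basis of each $V_i$, by counting dimensions. It therefore defines an isomorphism $\beta(F^n)\to(V_1,V_2;\phi)$, which carries $F^n=F_1^n\cap F_2^n$ onto $V_1\cap V_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
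\section{Preliminary results}\label{prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $T$ is a complete discrete valuation ring with uniformizer $t$. In this section $\hat R\supseteq T$ is another complete discrete valuation ring with uniformizer $t$, and $E$ is its fraction field. We give $E$ the valuation topology, and a bar denotes closure in $E$.

%-------------------------------------------------------------------------------
\subsection{Common bases and common denominators}

\begin{hypothesis}\label{hyp}
We are given $T$-subalgebras $A_1,A_2$ of $E$ such that:
\begin{itemize}
\item[(i)] $A_1$ is dense in $E$;
\item[(ii)] there are closed $T$-submodules $M_i\subseteq A_i\cap\hat R$ with $\hat R=M_1+M_2+t\hat R$.
\end{itemize}
\end{hypothesis}

\begin{prop}\label{basis}
Assume Hypothesis~\ref{hyp}.
\begin{itemize}
\item[(a)] Let $V$ be a finite dimensional $E$-vector space, and for $i=1,2$ let $\Lambda_i\subseteq V$ be an $A_i$-submodule that spans $V$ over $E$. Then $\Lambda_1\cap\Lambda_2$ contains an $E$-basis of $V$.
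\item[(b)] $\Frac(A_1)\cap\Frac(A_2)=\Frac(A_1\cap A_2)$ in $E$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Identify $V$ with $E^n$ by means of a basis taken from $\Lambda_2$, so that $A_2^n\subseteq\Lambda_2$. Since $\Lambda_1$ also contains a basis, it is dense in $E^n$ by (i). So there is a matrix $B=I+tC$, with $C\in\Mat_n(\hat R)$, whose columns lie in $\Lambda_1$.

Put $C_0=C$. By (ii) and the congruence $B\equiv I \pmod t$, we can write successively
$$C_j=Y_{2,j}-BY_{1,j}+tC_{j+1},\qquad Y_{i,j}\in\Mat_n(M_i),\quad C_{j+1}\in\Mat_n(\hat R).$$
The sums $Y_i=\sum_{j\ge0}t^jY_{i,j}$ lie in $\Mat_n(M_i)$ because $M_i$ is closed, and $C=Y_2-BY_1$. Hence
$$B(I+tY_1)=I+tY_2.$$
The columns of the left side lie in $\Lambda_1$, and those of the right side lie in $\Lambda_2$. They form a basis, since the matrix is congruent to $I$ modulo $t$.

(b) Let $f\in\Frac(A_1)\cap\Frac(A_2)$. Then $\Lambda_i=\{b\in A_i\mid bf\in A_i\}$ is a non-zero ideal of $A_i$. By (a) with $V=E$, there is a non-zero $b\in\Lambda_1\cap\Lambda_2$. Both $b$ and $bf$ lie in $A_1\cap A_2$, so $f\in\Frac(A_1\cap A_2)$. The other inclusion is clear.
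\end{proof}

%-------------------------------------------------------------------------------
\subsection{A lemma on closures}

The next lemma is an instance of the exactness of completion. It takes the place of \cite{HH}, Lemma~3.3.

\begin{lemma}\label{closure}
Let $R$ be a $T$-submodule of $\hat R$ such that $R\cap t^m\hat R=t^mR$ for all $m\geq0$. If $N_1,N_2$ are $T$-submodules with $N_1+N_2=R$, then $\overline{N_1}\cap\overline{N_2}=\overline{N_1\cap N_2}$.
\end{lemma}

\begin{proof}
Given $z\in\overline{N_1}\cap\overline{N_2}$ and $m\ge0$, choose $x_i\in N_i$ with $x_i\equiv z \pmod{t^m\hat R}$. Then $x_1-x_2\in t^mR$, so $x_1-x_2=t^m(y_1-y_2)$ for some $y_i\in N_i$. The element $x_1-t^my_1=x_2-t^my_2$ lies in $N_1\cap N_2$ and is congruent to $z$ modulo $t^m\hat R$. Thus $z\in\overline{N_1\cap N_2}$. The other inclusion is clear.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
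\section{The global case}\label{global}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now introduce the fields of \cite{HH}, and check that Section~\ref{prelim} applies to the patches given by two disjoint sets. Overlapping sets will be reduced to that case at the end.

\begin{notation}\label{notn}
Let $\hat X$ be a smooth connected projective $T$-curve, with function field $F$ and closed fibre $X$. Thus $\hat X$ is a regular integral surface, and $X=\div(t)$ is a prime divisor on it. Let $R\subset F$ be the local ring at the generic point of $X$, let $\hat R$ be its completion, and let $E=\Frac(\hat R)$. For $U\subseteq X$:
\begin{itemize}
\item $R_U$ is the ring of those $f\in R$ that are regular at each point of $U$, and $\hat R_U$ is its $t$-adic completion;
\item $F_U=\Frac(\hat R_U)$ if $U\ne X$, and $F_X=F$.
\end{itemize}
The generic point of $X$ imposes no condition on $f\in R$. We therefore ignore it, and identify $X$ with its set of closed points.
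\end{notation}

Apart from basic properties of divisors, we use three textbook facts.
\begin{itemize}
\item[(A)] (Serre; \cite{hartshorne}, III, Theorem~5.2.) If $\mathcal F$ is a coherent sheaf on a projective $T$-scheme, then $H^0(\mathcal F)$ is a finitely generated $T$-module, and $H^1(\mathcal F(m))=0$ for $m\gg0$.
\item[(B)] (Riemann; \cite{liu}, Section~7.3.) On a smooth connected projective curve over a field, every divisor of sufficiently large degree is linearly equivalent to an effective divisor.
\item[(C)] A proper $T$-scheme with finite fibres is finite (\cite{EGA}, Proposition~4.4.2), and a domain that is finite over $T$ is local (\cite{eisenbud}, Corollary~7.6).
\end{itemize}

Call a divisor on $\hat X$ {\bf horizontal} if it is effective and does not have $X$ as a component. By (C), {\it a horizontal prime divisor meets $X$ in exactly one point}. For a horizontal divisor $D$ and for $U\subseteq X$, put
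$$L_U(D)=\{f\in R\mid f\in\O_{\hat X}(D)_P\text{ for all }P\in U\}.$$
In words, the poles of $f$ are bounded by $D$ along the prime divisors that meet $U$. We have $L_U(0)=R_U$ and $L_X(D)=H^0(\hat X,\O(D))$; every element of $R$ lies in some $L_X(D)$; and
\begin{equation}\label{taut}
L_{U_1}(D)\cap L_{U_2}(D)=L_{U_1\cup U_2}(D).
\end{equation}
Since $t$ is a unit along every horizontal prime divisor, $L_U(D)\cap t^m\hat R=t^mL_U(D)$. So the $t$-adic completion of $L_U(D)$ is its closure in $E$. In particular $\hat R_U=\overline{R_U}$, and all the fields $F_U$ are subfields of $E=F_\varnothing$. We write
$$A_U=F\cdot\hat R_U\subseteq E$$
for the ring of finite sums of products $fa$, with $f\in F$ and $a\in\hat R_U$.

%-------------------------------------------------------------------------------
\subsection{Partial fractions}

Choose a projective embedding of $\hat X$, and a hyperplane section $H$ that does not contain $X$. By (A), we may fix a positive multiple $D_0$ of $H$ with $H^1(\hat X,\O(D_0))=0$.

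\begin{prop}\label{sum}
If $U_1,U_2\subseteq X$ are disjoint, then $R=L_{U_1}(D)+L_{U_2}(D)$ for every horizontal divisor $D\ge D_0$.
\end{prop}

\begin{proof}
Let $f\in R$. Write its pole divisor, which is horizontal, as $Z_1+Z_2$, where $Z_2$ collects the components that meet $U_1$ and $Z_1$ collects the others. Each component meets $X$ in just one point. Hence $Z_i$ does not meet $U_i$ for $i=1,2$, and $Z_1\cap Z_2$ does not meet $X$. Since $\hat X$ is proper over $T$, it follows that $Z_1\cap Z_2$ is empty. The sequence
$$0\to\O(D_0)\to\O(D_0+Z_1)\oplus\O(D_0+Z_2)\to\O(D_0+Z_1+Z_2)\to0,$$
with maps $a\mapsto(a,-a)$ and $(a,b)\mapsto a+b$, is then exact, because near each point one of the $Z_i$ is absent. As $H^1(\hat X,\O(D_0))=0$, we get $f=f_1+f_2$ with $f_i\in L_X(D_0+Z_i)\subseteq L_{U_i}(D)$.
\end{proof}

We also need to know that completing $L_U(D)$ does not take us outside of $F_U$.

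\begin{lemma}\label{bounded}
For every $U\subseteq X$ and every horizontal $D$, we have $\overline{L_U(D)}\subseteq A_U$. Moreover $\Frac(A_U)=F_U$.
\end{lemma}

\begin{proof}
By (A), the $T$-module $L_X(D)$ is finitely generated, and hence complete. So $\overline{L_X(D)}\subseteq F$. Taking $D=0$ shows that $A_X=F$, which settles the case $U=X$.

Otherwise, choose a point $Q\in X\smallsetminus U$, and a horizontal prime divisor $Z$ through $Q$ (given by a height one prime of $\O_{\hat X,Q}$ other than $(t)$). Then $Z$ does not meet $U$. By (B), for $N\gg0$ there is an $h\in F^\times$ with $\div(h)\ge D-NZ$ on the generic fibre of $\hat X$. After multiplying $h$ by a power of $t$, this inequality holds on all of $\hat X$. Thus $hL_U(D)\subseteq R_U$, and so $\overline{L_U(D)}\subseteq h^{-1}\hat R_U\subseteq A_U$.

Since $1\in L_U(D)$, we also have $h\in R_U$, whence $L_U(D)\subseteq\Frac(R_U)$. Letting $D$ vary gives $F\subseteq F_U$. Therefore $\hat R_U\subseteq A_U\subseteq F_U$, and the last assertion follows.
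\end{proof}

%-------------------------------------------------------------------------------
\subsection{Intersection}

\begin{prop}\label{disjoint}
Let $U_1,U_2\subseteq X$ be disjoint, with union $U$. Then $A_{U_1},A_{U_2}$ satisfy Hypothesis~\ref{hyp}, and
$$A_{U_1}\cap A_{U_2}=A_U,\qquad F_{U_1}\cap F_{U_2}=F_U.$$
\end{prop}

\begin{proof}
Condition (i) holds because $F$ is dense in $E$. For (ii), take $M_i=\overline{L_{U_i}(D_0)}$. This lies in $A_{U_i}\cap\hat R$ by Lemma~\ref{bounded}, and $M_1+M_2\supseteq R$ by Proposition~\ref{sum}. Since $\hat R=R+t\hat R$, condition (ii) holds.

Let $z\in A_{U_1}\cap A_{U_2}$. For $i=1,2$, write $z$ as a finite sum of products $fa$ with $f\in F$ and $a\in\hat R_{U_i}$. Choose $m\geq 0$ and a horizontal $D\ge D_0$ such that $t^mf\in L_X(D)$ for all the finitely many $f$ that occur. As $L_X(D)\cdot R_{U_i}\subseteq L_{U_i}(D)$, we find that
$$t^mz\in\overline{L_{U_1}(D)}\cap\overline{L_{U_2}(D)}=\overline{L_U(D)}\subseteq A_U.$$
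Here the equality comes from Proposition~\ref{sum}, Lemma~\ref{closure} and (\ref{taut}), and the inclusion comes from Lemma~\ref{bounded}. So $z\in A_U$. The reverse inclusion is clear, and thus $A_{U_1}\cap A_{U_2}=A_U$. Proposition~\ref{basis}(b) and Lemma~\ref{bounded} now give $F_{U_1}\cap F_{U_2}=F_U$.
\end{proof}

%-------------------------------------------------------------------------------
\subsection{Patching}

\begin{thm}[\cite{HH}, Theorem~4.12]\label{main}
In the situation of Notation~\ref{notn}, let $U_1,U_2$ be arbitrary subsets of $X$. Then base change gives an equivalence of categories
$$\Vect(F_{U_1\cup U_2})\to\Vect(F_{U_1})\times_{\Vect(F_{U_1\cap U_2})}\Vect(F_{U_2}),$$
with inverse given on objects by intersection.
\end{thm}

\begin{proof}
Put $U=U_1\cup U_2$, $U_0=U_1\cap U_2$ and $W=U_2\smallsetminus U_1$. Then $U$ is the disjoint union of $U_1$ and $W$, while $U_2$ is the disjoint union of $U_0$ and $W$. By Proposition~\ref{disjoint},
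$$F_{U_1}\cap F_W=F_U,\qquad F_{U_0}\cap F_W=F_{U_2}.$$
Since $F_U\subseteq F_{U_2}\subseteq F_W$, the first equality gives $F_{U_1}\cap F_{U_2}=F_U$.

Now let $(V_1,V_2;\phi)$ be a patching problem. After choosing a basis of $V_2$, we have $V_2=F_{U_2}^n$ and $V_1\subseteq V_0=F_{U_0}^n\subseteq E^n$. Apply Proposition~\ref{basis}(a) to the rings $A_{U_1},A_W$ and their modules $V_1,F_W^n$. This yields a basis of $E^n$ contained in $V_1\cap F_W^n$. It also lies in $F_{U_0}^n\cap F_W^n=V_2$. So $V_1\cap V_2$ contains a basis of $V_0$, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{remark}
The factorization theorem (\cite{HH}, Theorem~4.10) is a consequence. Given $G\in\GL_n(F_{U_0})$, the spaces $F_{U_1}^n$ and $G\cdot F_{U_2}^n$ have a common basis. Writing it as the columns of a matrix gives $G_1=GG_2$ with $G_i\in\GL_n(F_{U_i})$; that is, $G=G_1G_2^{-1}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
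\section{The complete local case}\label{local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite{HH}, patching with a complete local ring requires a second factorization theorem and a second Weierstrass Preparation Theorem. Here it is one more application of Proposition~\ref{basis}.

\begin{notation}\label{localnotn}
Keep Notation~\ref{notn}, and fix a closed point $Q\in X$. Let $S$ be the completion of $R_{\{Q\}}=\O_{\hat X,Q}$ at its maximal ideal, and let $S^\circ$ be the completion of the discrete valuation ring $S_{(t)}$. Put $F_Q=\Frac(S)$ and $F_Q^\circ=\Frac(S^\circ)$.
\end{notation}

The inclusion $R\subseteq S_{(t)}$ extends to a valuation-preserving inclusion $E\subseteq F_Q^\circ$. The ring $S$ is $t$-adically complete and $S\cap t^mS^\circ=t^mS$. So $S$ is closed in $S^\circ$, and it contains $\hat R_{\{Q\}}$. The residue field of $\hat R$ is the function field $k(X)$ of $X$. The residue field of $S^\circ$ is the completion of $k(X)$ at $Q$, and has valuation ring $S/tS$. Consequently
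\begin{equation}\label{residue}
S^\circ/tS^\circ=S/tS+k(X),\qquad (S/tS)\cap k(X)=\O_{X,Q}.
\end{equation}

\begin{thm}[\cite{HH}, Theorem~5.9]\label{localmain}
In the situation of Notation~\ref{localnotn}, let $U\subseteq X$ contain $Q$, and put $U'=U\smallsetminus\{Q\}$. Then base change gives an equivalence of categories
$$\Vect(F_U)\to\Vect(F_Q)\times_{\Vect(F_Q^\circ)}\Vect(F_{U'}),$$
with inverse given on objects by intersection.
\end{thm}

\begin{proof}
The rings $A_1=F\cdot S$ and $A_2=A_{U'}$ have fraction fields $F_Q$ and $F_{U'}$. We first verify Hypothesis~\ref{hyp} for them, with $S^\circ$ in the role of $\hat R$. By (\ref{residue}) and induction, $S^\circ=S+R+t^mS^\circ$ for all $m$. Since $t^{-1}\in A_1$, this gives (i). For (ii), let $\pi\in\O_{\hat X,Q}$ be a local equation for $D_0$; it is a unit in $R$. Take $M_1=\pi^{-1}S$ and $M_2=\overline{L_{U'}(D_0)}$. These are closed in $S^\circ$, and $M_i\subseteq A_i$. As $M_1$ contains both $S$ and $L_{\{Q\}}(D_0)$, Proposition~\ref{sum} shows that $M_1+M_2\supseteq S+R$. So (ii) holds.

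Next we show that $A_1\cap A_2=A_U$. By (\ref{residue}), every element of $S\cap\hat R$ has the form $a+ty$ with $a\in R_{\{Q\}}$ and $y\in S\cap\hat R$. Iterating this gives $S\cap\hat R=\hat R_{\{Q\}}$. If $z\in A_1\cap A_2$, choose a non-zero $c\in R_{\{Q\}}$ with $cz\in S$. Then $cz\in S\cap E=S\cap\hat R=\hat R_{\{Q\}}$. Hence $z\in A_{\{Q\}}\cap A_{U'}$, which equals $A_U$ by Proposition~\ref{disjoint}. The reverse inclusion is clear.

Proposition~\ref{basis}(b) now gives $F_Q\cap F_{U'}=F_U$. Proposition~\ref{basis}(a), with $\Lambda_i=V_i$, shows that $V_1\cap V_2$ contains a basis of $V_0$ in every patching problem. We conclude by Lemma~\ref{criterion}.
\end{proof}

\begin{thebibliography}{HHK15}

\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert. {\it Non-Archimedean Analysis}. Springer, 1984.

\bibitem[Eis95]{eisenbud} D.~Eisenbud. {\it Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.

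\bibitem[Gro61]{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie. Publ.\ Math.\ IH\'ES {\bf 11} (1961).

\bibitem[Har84]{CAPS} D.~Harbater. Convergent arithmetic power series. Amer.\ J.\ Math.\ {\bf 106} (1984), 801--846.

\bibitem[Har13]{lux} D.~Harbater. Patching in algebra: notes from the Luxembourg Winter School. Version of May 30, 2013.

\bibitem[HH10]{HH} D.~Harbater and J.~Hartmann. Patching over fields. Israel J.\ Math.\ {\bf 176} (2010), 61--107. arXiv:0710.1392.

\bibitem[HHK15]{refine} D.~Harbater, J.~Hartmann and D.~Krashen. Refinements to patching and applications to field invariants. Int.\ Math.\ Res.\ Not.\ (2015). arXiv:1404.4349.

\bibitem[Hts77]{hartshorne} R.~Hartshorne. {\it Algebraic Geometry}. Springer, 1977.

\bibitem[KL15]{KL} K.~S.~Kedlaya and R.~Liu. Relative $p$-adic Hodge theory: foundations. Ast\'erisque {\bf 371} (2015). arXiv:1301.0792.

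\bibitem[Kra09]{krashen} D.~Krashen. Field patching, factorization, and local-global principles. arXiv:0909.3115.

\bibitem[Liu02]{liu} Q.~Liu. {\it Algebraic Geometry and Arithmetic Curves}. Oxford University Press, 2002.

\bibitem[Meh19]{mehmeti} V.~Mehmeti. Patching over Berkovich curves and quadratic forms. Compos.\ Math.\ {\bf 155} (2019). arXiv:1711.00341.

\end{thebibliography}

\end{document}
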